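\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sep}{^{\rm sep}}
\newcommand{\Gal}{\mathrm{Gal}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\mn}{\par\medskip\noindent}

\begin{document}
\title{Differences of Conjugates and Their Role in the Structure of
Purely Wild Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of Pop's theorem that a minimal purely wild
extension of a henselian field of characteristic $p$ has a generator
whose minimal polynomial is a $p$-polynomial. Such a generator is
obtained by minimizing the additive group generated by the differences
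of its conjugates. We also obtain the known refinements of the theorem.
Finally, we show that the theorem of Kuhlmann and Temkin on
Frobenius-closed bases of function fields fails over every non-perfect
ground field.
\end{abstract}

\section{Introduction}
This note takes up Kuhlmann's paper [Ku] on additive polynomials. Three
sections of that paper serve to prove a theorem of Pop, which says that
minimal purely wild extensions are generated by roots of irreducible
$p$-polynomials. Our main purpose is to replace those sections by a
direct argument. Beyond basic Galois theory it uses two elementary
facts: a $p$-group acting on a nonzero finite $\mathbb{F}_p$-vector
space has a nonzero fixed vector, and a separable polynomial whose roots
form an additive group is additive.

The results are stated and compared with earlier work in
Section~\ref{sectres}. The second of the two facts is recalled in
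Section~\ref{sectadd}. Section~\ref{sectgen} contains the new argument,
and Section~\ref{sectwild} applies it to valued fields.
Section~\ref{sectfrob}, which is independent of the rest, deals with the
other topic treated in [Ku], the Frobenius-closed bases.

\section{The results and their background}\label{sectres}
All fields have characteristic $p>0$. A polynomial $\cA$ is
\textbf{additive} if $\cA(X+Y)=\cA(X)+\cA(Y)$; equivalently, it is a
linear combination of the monomials $X^{p^i}$. A
\textbf{$p$-polynomial} is the sum of an additive polynomial and a
constant. We write $K\sep$ for the separable closure of $K$, and $L.E$
for the compositum of $L$ and $E$.

\subsection{Purely wild extensions}
Let $(K,v)$ be a henselian field, with valuation ring $\cO_K$, value
group $vK$ and residue field $Kv$. Its \textbf{ramification field} $K^r$
is the fixed field of the \textbf{ramification group}
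\begin{equation}\label{ramgr}
\{\sigma\in\Gal K\sep|K\mid v(\sigma a-a)>va
\mbox{ for all nonzero } a\in K\sep\}\;.
\end{equation}
An algebraic extension $L|K$ is \textbf{purely wild} if it is linearly
disjoint from $K^r|K$. It is \textbf{minimal} if $L\neq K$ and no field
lies strictly between $K$ and $L$. The following theorem is due to Pop
[Pop]; it is Theorem~13 of [Ku].

\begin{theorem}\label{main}
Let $L|K$ be a minimal purely wild extension of a henselian field
$(K,v)$ of characteristic $p>0$. Then $L$ has a generator $\vartheta$
over $K$ whose minimal polynomial is $\cA(X)-\cA(\vartheta)$, with
$\cA\in\cO_K[X]$ additive.
\end{theorem}

Section~8 of [Ku] proves a sharper form, which we obtain as well. Recall
that an extension of valued fields is \textbf{immediate} if it enlarges
neither the value group nor the residue field.

\begin{theorem}\label{suppl}
In the situation of Theorem~\ref{main}, the following holds.
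\sn
a) If $L|K$ is separable, then $L^r|K$ is Galois and $\Gal L^r|K^r$ is a
finite elementary-abelian $p$-group.
\sn
b) If $(K,v)$ is an immediate extension of a henselian field $(k,v)$,
then $\vartheta$ and $\cA$ can be chosen such that $\cA\in\cO_k[X]$.
\end{theorem}

The only earlier proof known to us is the one in Sections~6--8 of [Ku];
it is also the proof to which [Du] refers. It first establishes part a)
by a Frattini subgroup argument in the absolute Galois group. It then
reduces to a finite Galois extension, embeds $\Gal L^r|K^r$
equivariantly in the additive group of that extension by means of a
normal basis, and extends the embedding to a twisted homomorphism.
Finally, the additive form of Hilbert's Theorem~90 produces $\vartheta$.
For local fields, extensions without intermediate fields are also
studied through their Galois groups in [DC--Dv--M] and [Da].

Our proof needs none of these steps. We choose
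$\vartheta\in L\setminus K$ such that the differences of its conjugates
generate a group of least possible order, and we show that this
$\vartheta$ already has an irreducible $p$-polynomial as its minimal
polynomial. Part a) is then a consequence rather than a prerequisite.

Some ingredients are borrowed. The correspondence between finite
additive groups and additive polynomials goes back to Ore [O].
Differences of conjugates occur as roots of an additive polynomial in an
argument of Leep, reproduced in Section~9 of [Ku]. The last step, in
which the minimal polynomial is read off from a coset of conjugates, is
the same as in [Ku].

\subsection{Frobenius-closed bases}
A basis of an extension $F|K$ is \textbf{Frobenius-closed} if it
contains the $p$-th power of each of its elements. Let $K[\varphi]$ be
the ring of additive polynomials over $K$ under composition, with
$\varphi$ standing for $X^p$. The quotient $F/K$ is a left
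$K[\varphi]$-module.

\begin{theorem}\label{frob}
Let $F\ne K$ be a finitely generated extension of $K$ in which $K$ is
relatively algebraically closed. The following are equivalent:
\sn
a) $K$ is perfect,\\
b) $F/K$ is a free $K[\varphi]$-module,\\
c) $F|K$ has a Frobenius-closed basis.
\end{theorem}

For transcendence degree $1$, Theorems~10 and~11 of [Ku] derive b) and
c) from a) by means of the Riemann--Roch Theorem. Temkin ([T],
Lemma~6.2.6) obtains such bases in every transcendence degree, working
with a proper normal model. We include a short proof by pole orders. It
should be regarded as a version of Temkin's, and we claim no improvement
on his lemma. What we add is the implication from c) to a). Applied to
$F=K(x)$, it answers Open Problem~10 of [Ku] in the negative:
separability of $F|K$ cannot replace the hypothesis that $K$ is perfect.

\section{Additive polynomials and finite groups}\label{sectadd}
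The following criterion is classical; cf.\ [O] and Section~3 of [Ku].

\begin{lemma}\label{crit}
Let $U$ be a finite additive subgroup of a field, and $f$ a polynomial
of degree at most $|U|$ over that field. If $f(u+u')=f(u)+f(u')$ for all
$u,u'\in U$, then $f$ is additive.
\end{lemma}
\begin{proof}
The polynomial $f(X+Y)-f(X)-f(Y)$ has degree less than $|U|$ in each
variable and vanishes on $U\times U$. Hence it is zero.
\end{proof}

In particular, the polynomial
\[\cA_U(X)\;:=\;\prod_{u\in U}(X-u)\]
is additive, and the homomorphism it induces has kernel $U$. If
$U\subset K\sep$ is stable under $\Gal K\sep|K$, then $\cA_U\in K[X]$.

\section{Field extensions generated by $p$-polynomials}\label{sectgen}
No valuation is needed in this section. We set $G:=\Gal K\sep|K$. For
$a\in K\sep$, let
\[V(a)\;:=\;\mbox{the additive group generated by all }
\sigma a-\tau a\,,\quad\sigma,\tau\in G\;.\]
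This is a finite $G$-stable $\mathbb{F}_p$-vector space, and it is zero
exactly if $a\in K$. For an additive polynomial $\mathcal{C}\in K[X]$ we
have $\sigma\mathcal{C}(a)-\tau\mathcal{C}(a)=\mathcal{C}(\sigma a-\tau
a)$, and therefore
\begin{equation}\label{VC}
V(\mathcal{C}(a))\;=\;\mathcal{C}(V(a))\;.
\end{equation}

\begin{proposition}\label{key}
Let $E|K$ be a Galois extension such that $N:=\Gal K\sep|E$ is a
pro-$p$-group. Let $L|K$ be a non-trivial subextension of $K\sep|K$,
linearly disjoint from $E|K$. Choose $\vartheta\in L\setminus K$ such
that $V:=V(\vartheta)$ has least possible order. Then $V\subset E$, the
set of conjugates of $\vartheta$ over $K$ is $\vartheta+V$, and the
minimal polynomial of $\vartheta$ over $K$ is
$\cA_V(X)-\cA_V(\vartheta)$.
\end{proposition}
\begin{proof}
The group $N$ acts on $V\neq 0$ through a finite $p$-group, with group
of fixed points $U:=V\cap E$. Counting orbits gives
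$|U|\equiv|V|\equiv 0 \pmod p$, so $U\neq 0$. Both $V$ and $E$ are
$G$-stable, hence $\cA_U\in K[X]$ and $\cA_U(\vartheta)\in L$. By
(\ref{VC}),
\[V(\cA_U(\vartheta))\;=\;\cA_U(V)\;\simeq\;V/U\;,\]
which is smaller than $V$. The choice of $\vartheta$ forces
$\cA_U(\vartheta)\in K$. Thus $V/U=0$, that is, $V\subset E$.

As $N$ acts trivially on $V$, for $\sigma,\tau\in N$ we obtain
\[\sigma\tau\vartheta-\vartheta\;=\;
(\sigma\vartheta-\vartheta)+\sigma(\tau\vartheta-\vartheta)\;=\;
(\sigma\vartheta-\vartheta)+(\tau\vartheta-\vartheta)\;.\]
So the mapping
\begin{equation}\label{hom}
N\longrightarrow V\,,\qquad\sigma\mapsto\sigma\vartheta-\vartheta
\end{equation}
is a homomorphism, and its image $W$ is a group. By linear disjointness,
$\vartheta$ has the same conjugates over $K$ as over $E$, and these form
the coset $\vartheta+W$. Their differences lie in $W$, whence $W=V$. The
minimal polynomial of $\vartheta$ is therefore
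\[\prod_{u\in V}(X-\vartheta-u)\;=\;\cA_V(X-\vartheta)\;=\;
\cA_V(X)-\cA_V(\vartheta)\;.\qedhere\]
\end{proof}

\begin{remark}
The proof can be read as a construction. Start with any $a\in L\setminus
K$, and as long as $U=V(a)\cap E$ differs from $V(a)$, replace $a$ by
$\cA_U(a)$. Each step keeps $a$ in $L\setminus K$ and lowers $|V(a)|$.
The process ends with $V(a)\subset E$, which is all that the second half
of the proof uses. So a suitable $\vartheta$ can be obtained by
evaluating an additive polynomial over $K$ at any prescribed element of
$L\setminus K$.
\end{remark}

\section{Minimal purely wild extensions}\label{sectwild}
We use the following standard facts on a henselian field $(K,v)$ of
characteristic $p$ (see [En], Chapter~III, or [Eg--Pr], Chapter~5).
Theorem~\ref{main} needs only the first.
\sn
{\bf (R1)} $K^r|K$ is Galois, and $\Gal K\sep|K^r$ is the group
(\ref{ramgr}) and is a pro-$p$-group.
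\sn
{\bf (R2)} $vK^r$ is the group of those elements of the divisible hull
of $vK$ which have order prime to $p$ modulo $vK$, and $K^rv$ is the
separable closure of $Kv$.
\sn
{\bf (R3)} If $K\subseteq K_1\subseteq K_2\subseteq K^r$ with $K_2|K_1$
finite, then $[K_2:K_1]=(vK_2:vK_1)[K_2v:K_1v]$. In particular, no field
between $K$ and $K^r$ has a proper immediate extension inside $K^r$.

\mn
{\bf Proof of Theorem~\ref{main}:} \
If $L|K$ is not separable, then by minimality it is purely inseparable.
In this case any $\vartheta\in L\setminus K$ with $\vartheta^p\in K$
generates $L$, and we take $\cA=X^p$.

If $L|K$ is separable, then by (R1), Proposition~\ref{key} applies with
$E=K^r$. It provides $\vartheta\in L\setminus K$ with minimal polynomial
$\cA_V(X)-\cA_V(\vartheta)$, and $L=K(\vartheta)$ by minimality. To make
the coefficients integral, choose a nonzero $c\in\cO_K$ with
$c\,\cA_V\in\cO_K[X]$. The generator $c\vartheta$ has the conjugates
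$c\vartheta+cV$ and hence the minimal polynomial
$\cA_{cV}(X)-\cA_{cV}(c\vartheta)$. Since $\cA_V$ is monic,
\begin{equation}\label{scale}
\cA_{cV}(X)\;=\;c^{|V|}\cA_V(X/c)
\end{equation}
lies in $\cO_K[X]$. \qed

\mn
{\bf Proof of Theorem~\ref{suppl}:} \
In the inseparable case $\cA=X^p$, and there is nothing to prove. So let
$L|K$ be separable, and take $\vartheta$ and $V\subset K^r$ as in
Proposition~\ref{key}, with $E=K^r$ and $L=K(\vartheta)$.
\sn
a): \ By (\ref{ramgr}), the ramification group of $L$ is the
intersection of that of $K$ with $\Gal K\sep|L$. Hence
$L^r=L.K^r=K^r(\vartheta)$. This field contains all conjugates
$\vartheta+u$, $u\in V$, so it is Galois over $K$. The surjective
homomorphism (\ref{hom}) induces an isomorphism $\Gal L^r|K^r\simeq V$.
\sn
b): \ We first recall why
\begin{equation}\label{tens}
K\cap k^r=k\quad\mbox{and}\quad K^r=K.k^r\simeq K\otimes_k k^r\;.
\end{equation}
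By (\ref{ramgr}), the ramification group of $K$ restricts into that of
$k$, so $K.k^r\subseteq K^r$. By (R2), $K^r|K.k^r$ is immediate, and so
it is trivial by (R3). Likewise, $K\cap k^r$ is an immediate extension
of $k$ inside $k^r$ and hence equals $k$. As $k^r|k$ is Galois, it is
then linearly disjoint from $K|k$. This proves (\ref{tens}).

Every $k$-linear form $\lambda:K\to k$ thus defines an additive mapping
\[\Lambda:\;K^r\longrightarrow k^r\,,\qquad
ab\mapsto\lambda(a)b\quad(a\in K,\ b\in k^r)\;,\]
which commutes with $G=\Gal K\sep|K$. Since $V\ne0$, some coordinate
form $\lambda$ of a basis of $K|k$ gives $V':=\Lambda(V)\neq 0$.

Let $\mathcal{D}$ be the unique polynomial over $K\sep$ of degree less
than $|V|$ which agrees with $\Lambda$ on $V$. It is additive by
Lemma~\ref{crit}. Since $V$ is $G$-stable and $\Lambda$ commutes with
$G$, uniqueness shows that $G$ fixes the coefficients of $\mathcal{D}$.
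So $\mathcal{D}\in K[X]$, and $\vartheta':=\mathcal{D}(\vartheta)\in L$
has the set of conjugates $\mathcal{D}(\vartheta+V)=\vartheta'+V'$. As
$V'\neq0$, we have $\vartheta'\notin K$ and therefore $L=K(\vartheta')$.
The minimal polynomial of $\vartheta'$ is
$\cA_{V'}(X)-\cA_{V'}(\vartheta')$. Because $V'$ is a $G$-stable
subgroup of $k^r$, the coefficients of $\cA_{V'}$ lie in $K\cap k^r=k$.
Now scale as in (\ref{scale}), with a nonzero $c\in\cO_k$ such that
$c\,\cA_{V'}\in\cO_k[X]$. \qed

\section{Frobenius-closed bases of function fields}\label{sectfrob}
Let $F|K$ be as in Theorem~\ref{frob}. If $w$ is a valuation and $wf<0$,
we call $w$ a \textbf{pole} of $f$. In transcendence degree $1$, the
following lemma is the familiar statement about the places of $F|K$.

\begin{lemma}\label{poles}
There is a set $S$ of valuations of $F$, trivial on $K$ and with value
group $\mathbb{Z}$, such that every $f\in F\setminus K$ has at least one
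and only finitely many poles in $S$.
\end{lemma}
\begin{proof}
Take a transcendence basis $x_1,\ldots,x_r$ of $F|K$ and set
$R=K(x_1,\ldots,x_r)$. Let $S_0$ consist of the valuation $-\deg$ of $R$
(total degree) and the $q$-adic valuations for the irreducible
$q\in K[x_1,\ldots,x_r]$. By unique factorization, $S_0$ has the
required property for $R$. Each $w_0\in S_0$ has finitely many
extensions to $F$, all of them discrete. Let $S$ be the set of all these
extensions, normalized.

An element $f\in F$ has no pole above $w_0$ exactly if it is integral
over the valuation ring of $w_0$, that is, if $w_0$ is not a pole of any
coefficient of its minimal polynomial over $R$. So $f$ has finitely many
poles in $S$. If it has none, it is algebraic over $K$ and hence lies
in $K$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{frob}:}
\sn
a) $\Rightarrow$ b): \ Let $h(f)$ be the largest of the pole orders
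$-wf$, $w\in S$, for $f\notin K$, and let $h=0$ on $K$. Then
$h(f^p)=p\,h(f)$, and the sets $F_n=\{f\mid h(f)\leq n\}$ are
$K$-subspaces with $F_0=K$ and union $F$. By induction on $n\geq1$ we
choose a set $B_n$ of representatives for a basis of $F_n/F_{n-1}$, in
such a way that $B_m^p\subseteq B_{pm}$ for all $m$. This is possible
because the elements of $B_m^p$ lie in $F_{pm}$ and are linearly
independent modulo $F_{pm-1}$. Indeed, as $K$ is perfect, a non-trivial
linear combination of them is the $p$-th power of a non-trivial linear
combination of $B_m$, so $h$ takes the value $pm$ on it.

The union $B$ of the $B_n$ represents a $K$-basis of $F/K$, and
$B^p\subseteq B$. Taking a $p$-th root lowers $h$, so each element of
$B$ is uniquely of the form $b^{p^i}$ with $b\in B\setminus B^p$ and
$i\geq0$. Hence $B\setminus B^p$ represents a $K[\varphi]$-basis of
$F/K$.
\sn
b) $\Rightarrow$ c): \ If $B'$ represents a $K[\varphi]$-basis of $F/K$,
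then $1$ and the elements $b^{p^i}$, $b\in B'$, $i\geq0$, form a
Frobenius-closed basis of $F|K$.
\sn
c) $\Rightarrow$ a): \ Let $B$ be a Frobenius-closed basis, and suppose
that there is some $a\in K\setminus K^p$. Take $x\in F$ transcendental
over $K$, and set $e_i=x^i/(x^p-a)$ for $0\leq i<p$. From
$(x^p-a)^{p-1}=\sum_{i=0}^{p-1}a^{p-1-i}x^{ip}$ we obtain
\[e_0\;=\;\sum_{i=0}^{p-1}a^{p-1-i}e_i^p\;.\]
Let $T\subset B$ be the finite set of basis elements that occur in at
least one $e_i$, and write $e_i=\sum_{b\in T}c_{i,b}\,b$ with
$c_{i,b}\in K$. Then
\[e_0\;=\;\sum_{b\in T}\Bigl(\,\sum_{i=0}^{p-1}
a^{p-1-i}c_{i,b}^p\Bigr)\,b^p\;.\]
None of the inner sums vanishes, since $1,a,\ldots,a^{p-1}$ are linearly
independent over $K^p$. The $b^p$ are distinct elements of $B$, so all
of them occur in $e_0$. This shows that $T^p\subseteq T$. As $T$ is
finite, its elements are algebraic over $\mathbb{F}_p$. Hence
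$e_0=1/(x^p-a)$ is algebraic over $K$, a contradiction. \qed

\bigskip\noindent
{\bf References}
\begin{list}{}{\setlength{\labelwidth}{7em}\setlength{\labelsep}{0em}%
\setlength{\leftmargin}{7em}\setlength{\itemsep}{0pt}}
\item[{[Da]}\hfill] Dalawat, C.~S.: {\it Wildly primitive extensions},
arXiv:1608.04183
\item[{[DC--Dv--M]}\hfill] Del Corso, I.\ -- Dvornicich, R.\ -- Monge,
M.: {\it On wild extensions of a $p$-adic field}, arXiv:1601.05939
\item[{[Du]}\hfill] Dutta, A.: {\it On the non-uniqueness of maximal
purely wild extensions}, arXiv:2011.09310
\item[{[Eg--Pr]}\hfill] Engler, A.~J.\ -- Prestel, A.: {\it Valued
fields}, Springer, Berlin (2005)
\item[{[En]}\hfill] Endler, O.: {\it Valuation theory}, Springer, Berlin
(1972)
\item[{[Ku]}\hfill] Kuhlmann, F.-V.: {\it Additive polynomials and their
role in the model theory of valued fields}, in: Logic in Tehran, Lecture
Notes in Logic {\bf 26} (2006), 160--203; arXiv:1003.5683
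\item[{[O]}\hfill] Ore, O.: {\it On a special class of polynomials},
Trans.\ Amer.\ Math.\ Soc.\ {\bf 35} (1933), 559--584
\item[{[Pop]}\hfill] Pop, F.: {\it \"Uber die Struktur der rein wilden
Erweiterungen eines K\"orpers}, manuscript, Heidelberg (1987), as cited
in [Ku]
\item[{[T]}\hfill] Temkin, M.: {\it Stable modification of relative
curves}, J.\ Algebraic Geom.\ {\bf 19} (2010), 603--677; numbering as in
arXiv:0707.3953
\end{list}
\end{document}
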